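# Locality in Memristive Networks: from Coarse Geometry to Light Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which circuits of bounded degree, planar or not, can screen the long-range interaction produced by the Kirchhoff laws. Some choice of resistances screens a family of circuits if and only if the family is uniformly Gromov hyperbolic. A choice with bounded ratios exists if and only if the circuits are uniformly quasi-isometric to trees. Under subexponential volume growth the two conditions coincide. They are then equivalent to a size-independent exponential bound on the cycle projector, and to a light cone for the full nonlinear dynamics of identical memristors. We also bound the decay length on an arbitrary graph, optimally up to a constant factor.

## Introduction

This paper asks when two distant memristors in a circuit are almost independent. The Kirchhoff laws are enforced instantaneously, so the model has no built-in limit on the speed of a signal. We show that the existence of such a limit is governed by the large-scale geometry of the graph.

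In the toy model reviewed by Zegarac and Caravelli [1], each edge $e$ carries a voltage source $S_e$ in series with a device whose memory $w_e\in[0,1]$ obeys

$$R_e=\rho_e(1+\xi w_e),\qquad \dot w_e=\alpha w_e-\frac{\rho_e}{\beta}I_e. \tag{1}$$

The motion is stopped whenever it would leave $[0,1]$. Here $I_e$ is the current, and $\alpha\in\mathbb R$, $\beta>0$, $\xi\ge0$ are fixed. We call the list of on-resistances $\rho_e>0$ a *design*. For identical devices, (1) becomes the equation of Caravelli, Traversa and Di Ventra [2],

$$\dot w=\alpha w-\beta^{-1}(\mathrm{Id}+\xi\Omega W)^{-1}\Omega S,$$

where $W=\operatorname{diag}(w)$ and $\Omega$ is the orthogonal projector on the cycle space.

For planar circuits, Caravelli [3] obtained a bound of the form

$$|\Omega_{ef}|\le C\exp(-z\,d(e,f)) \tag{2}$$

and a light cone for the linearized dynamics. The constants depend on the circuit, and the velocity grows with the number of devices. Zegarac and Caravelli [1] proved that the method, which needs a basis of face cycles, cannot be extended by embedding a non-planar graph in an orientable surface. They left the non-planar case open.

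Related results come from resistor networks. Estimates for inverses of sparse matrices [4] give exponential decay on any graph (see [5] for power grids), but at a rate tied to a spectral gap which closes even for a ladder. On lattices the response is an algebraic dipole field [6]. For identical resistors, the average absolute row sum of $\Omega$ is $O(\log N)$ on every graph with $N$ vertices [7,8]. None of these results characterizes the circuits that remain local as they grow.

The first half of the paper treats the static problem and states the classification. The second half treats the dynamics (1), with saturation and arbitrary $\xi$, and completes the proof. As in [1], capacitances and inductances are neglected.

## From coarse geometry..

Graphs are finite and connected, with oriented edges $e=(e^-,e^+)$. Parallel edges are allowed, loops are not. We write $d$ for the graph distance and $[x,y]$ for a geodesic. For distinct edges, $d(e,f)$ is one plus the least distance between their endpoints, and $d(e,e)=0$. Let

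$$v(r)=\max_e\#\{f:d(e,f)\le r\}.$$

A family of graphs has *subexponential growth* if $r^{-1}\ln\sup_Gv(r)\to0$. This holds for all circuits laid out in three-dimensional space with bounded density and bounded wire length.

### Cycle matrix; the response $P$

Let $B$ be the incidence matrix, and let the columns of $A$ be a basis of the cycle space $\ker B$. Vectors $(B^T\phi)_e=\phi(e^-)-\phi(e^+)$ are called gradients. We identify a walk $\gamma$ with its vector of signed edge crossings. Its number of steps is $|\gamma|$, and $\omega(\gamma)$ is the signed sum of an edge vector $\omega$ along it.

The Kirchhoff laws state that $BI=0$ and that $RI-S$ is a gradient. The voltages $U=RI$ are therefore

$$U=PS,\qquad P=RA(A^TRA)^{-1}A^T,$$

and $U(\gamma)=S(\gamma)$ for every closed walk. For equal resistances, $P=\Omega$. The *contrast* of $R$ is $\kappa=R_{\max}/R_{\min}$.

Let $J^{xy}$ be the unit current from $x$ to $y$, defined by $BJ^{xy}=\mathbf 1_x-\mathbf 1_y$ and $RJ^{xy}=B^T\Phi$. Put $J^e=J^{e^-e^+}$. Pairing the circulation $\mathbf 1_e-J^e$ with the gradient $RI-S$ gives

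$$P_{ef}=(\mathbf 1_e-J^e)_f. \tag{3}$$

Current runs down the potential, so $J^{xy}$ is the mean of a random simple path from $x$ to $y$ which uses $f$ with probability $|J^{xy}_f|\le1$. Its energy is $\sum_fR_f(J_f^{xy})^2=\Phi(x)-\Phi(y)$ [9].

We measure non-locality by

$$\tau(r)=\max_e\sum_{f:\,d(e,f)>r}|P_{ef}|,\qquad r=0,1,2,\dots$$

This is the largest voltage that sources of at most one volt, all farther than $r$, can put across a device.

### Resemblance to a tree; $\delta$ and $b$

The *hyperbolicity* $\delta$ is the least integer such that, in every geodesic triangle, each vertex of a side is within $\delta$ of a vertex on one of the other two sides.

Given a root $o$, the *level* of a vertex is its distance from $o$. Two vertices of level $k$ are *linked* if a path joins them within the levels $\ge k$. Let $b$ be the largest distance between linked vertices over all roots and levels, or $1$ if that distance is zero.

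The number $b$ is within constant factors of the tree-length $\mathrm{tl}$, the least possible maximal diameter of a bag in a tree-decomposition: $b/3\le\mathrm{tl}\le b+1$ [10]. Hence $b$ is bounded on a family exactly when the graphs are uniformly quasi-isometric to trees [11]. For example, a three-dimensional bar of fixed cross-section has bounded $b$. A square grid of side $n$ has $\delta\ge n$. Binary trees with each generation joined in a ring have bounded $\delta$ and unbounded $b$ [12].

### Locality

Consider three properties of a family of graphs with given designs. All constants must be the same throughout the family.

- **Weak screening.** For $R=\rho$ we have $\tau(r)\le1-\varepsilon$ for some $r\ge1$ and $\varepsilon>0$.
- **Exponential screening.** For some $C,\mu>0$, we have $\tau(r)\le C\exp(-\mu r)$ for all $r$ and all memory states.
- **Light cone.** For each $S_0>0$ there are $C,\mu,\Lambda>0$ with the following property. Take two solutions of (1) with sources bounded by $S_0$. If their sources and initial states agree outside an edge set $X$, and differ by at most $\eta$ on $X$, then

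$$|w_e(t)-w'_e(t)|\le C\eta\exp\big(\Lambda t-\mu\,d(e,X)\big). \tag{4}$$

**Theorem.** *Take a family of graphs of bounded degree, and let "local" mean any one of these three properties.*

*(a) A local design exists if and only if $\sup\delta<\infty$.*

*(b) A local design of bounded contrast exists if and only if $\sup b<\infty$.*

*(c) Suppose the growth is subexponential. Then the conditions in (a) and (b) are equivalent, and they hold if and only if (2) holds with uniform $C,z>0$. When they hold, every design of bounded contrast is local, including that of identical devices.*

We begin with the extension of (2) to arbitrary graphs. It adapts Toupin's energy method for Saint-Venant's principle [13] and uses no cycle basis.

**Proposition 1.** *On every graph, with $\ell=6\sqrt{\kappa\,b\,v(b)}$,*

$$\sum_{f:\,d(e,f)>r}P_{ef}^2\le\kappa\,4^{1-r/\ell},\qquad |P_{ef}|\le3\sqrt\kappa\;2^{-d(e,f)/\ell}. \tag{5}$$

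*Proof.* Root the graph at $e^-$, and let $J=J^e$ have potential $\Phi$. Let $E_k$ be the energy of the edges with an endpoint of level $\ge k$. Then $E_0\le R_e$.

Fix $k\ge2$ and a component $H$ of the subgraph induced on the levels $\ge k$. Orient each edge $f$ entering $H$ towards $H$, and call its initial vertex $u_f$. These vertices are linked at level $k-1$. Choose one of them, $u_H$, and geodesics $\pi_f$ from $u_f$ to $u_H$, so that $|\pi_f|\le b$.

No current is injected in $H$, so $\sum_fJ_f=0$. By summation by parts, the energy of the edges meeting $H$ is

$$\sum_fJ_f\big(\Phi(u_f)-\Phi(u_H)\big)\le\sum_f|J_f|\Big(bR_{\max}\sum_{g\in\pi_f}R_gJ_g^2\Big)^{1/2}.$$

Sum over $H$ and over $k\ge n$, where $n\ge b+1$. Each edge $g$ belongs to at most $v(b)$ of the paths $\pi_f$, and these stay in the levels $\ge n-b-1$. The Cauchy–Schwarz inequality gives

$$\sum_{k\ge n}E_k\le aE_{n-b-1}, \tag{6}$$

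with $a=\sqrt{\kappa bv(b)}\ge b$.

The sequence $E_k$ is nonincreasing. Keeping $\lfloor4a\rfloor+1$ terms on the left shows that it drops by a factor $4$ every $\lfloor4a\rfloor+b+1\le6a$ levels. Thus

$$E_r\le4^{1-r/(6a)}E_0. \tag{7}$$

Edges with $d(e,f)>r$ lie in the levels $\ge r$, so (3) gives (5). ∎

The length $\ell$ is optimal up to a constant. Take a long ladder whose rungs are chains of $p$ resistors of value $\kappa$. Between consecutive rungs, each rail has $p$ links made of $n$ parallel unit resistors. Then $b=O(p)$ and $v(b)=O(np)$, so $\ell=O(p\sqrt{n\kappa})$. Away from the source, the mesh currents satisfy

$$j_{k-1}+j_{k+1}=2\Big(1+\frac1{n\kappa}\Big)j_k,$$

and their decay length is at least $p\sqrt{n\kappa/2}$.

### A no-go theorem for screening

**Proposition 2.** *Let $r\ge1$ and $c=2r+1$. On every graph with $\delta\ge4c$, and for all positive resistances,*

$$\tau(r)\ge1-\frac{24c}{\delta}\ln\frac\delta c. \tag{8}$$

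Neither the degree nor the contrast enters. A ring of $N$ equal resistors has $\tau(r)=1-c/N$ and $\delta\approx N/4$. So the threshold $1$ is exact, and the correction is optimal up to the logarithm and a constant. Square grids show that the constants of the planar bound (2) must depend on the size.

We first construct sources which drive a current around a large loop, but are a gradient near each edge of that loop.

*A short loop.* Assume $\delta\ge12$. This step is a standard construction in hyperbolic geometry [14]. Choose a triangle $xyz$ with a vertex $m\in[x,y]$ at distance exactly $\delta$ from the other two sides. Let $x'\in[m,x]$ be at distance $2\delta$ from $m$, and let $x''$ be a nearest vertex to $x'$ on the other sides. If $d(m,x)<2\delta$, put $x'=x''=x$. Define $y',y''$ likewise. Then $d(x'',y'')\le6\delta$.

If $x''$ and $y''$ lie on a common side, join them along it. Otherwise walk from $x''$ towards $z$, stopping at a vertex $u$ after $8\delta$ steps or on reaching $z$. The triangle $x''y''z$ provides $u'\in[y'',z]$ within $\delta$ of $u$, where $u'=z$ if $u=z$. Continue to $u'$ and then to $y''$, the last leg having length at most $15\delta$.

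We obtain a closed walk $\Gamma$ with $|\Gamma|\le30\delta$. It consists of $[x',y']$ and a return route through $y''$ and $x''$ that stays at distance at least $\delta$ from $m$.

*A winding number.* Map the graph to the plane by

$$F(u)=\big(d(x,u)-d(x,m),\;d(m,u)-2\delta/3\big),$$

extended linearly on edges. Each coordinate changes by at most $1$ along an edge. For $1\le s\le\delta/3$, let $G_s$ be the subgraph induced on $\{\|F\|_\infty\ge s\}$.

The segment $[x',y']$ is mapped into the curve $(t,|t|-2\delta/3)$. The rest of $\Gamma$ has second coordinate at least $\delta/3$. Hence $\Gamma$ lies in $G_{\delta/3}$ and winds once around the origin.

Let $2\pi\theta_f$ be the signed angle subtended by $F(f)$ at the origin. On $G_s$ it is at most $\sqrt2/(s-\frac12)<\pi/s$ in absolute value. Define

$$L(s)=\min\big\{|\gamma|/|\theta(\gamma)|:\ \gamma\text{ a closed walk in }G_s,\ \theta(\gamma)\ne0\big\}.$$

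The minimum is attained on a simple cycle. The function $L$ is a nondecreasing, left-continuous step function, and $2s\le L(s)\le30\delta$.

*The sources.* Give a step along $f$ the cost $1\mp L(s)\theta_f$, according to its direction. No closed walk in $G_s$ has negative cost. Shortest-path potentials therefore give a function $\phi$ with $|L(s)\theta-B^T\phi|\le1$ on $G_s$. Let $\omega^s=L(s)\theta-B^T\phi$ on $G_s$, and $\omega^s=0$ elsewhere. Then

$$|\omega^s_f|\le1,\qquad\omega^s(\gamma)=L(s)\theta(\gamma)\quad\text{for closed walks in }G_s. \tag{9}$$

Let $N_D(e)$ be the subgraph induced on the vertices within $D$ of an endpoint of $e$. If $e\in G_{s+D}$, then $N_D(e)\subset G_s$. Its image avoids the origin and lies in a closed half-plane bounded by a coordinate axis. All winding numbers in it vanish, so

$$\omega^s\text{ is a gradient on }N_D(e)\quad\text{whenever }e\in G_{s+D}. \tag{10}$$

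*Proof of Proposition 2.* Let $s_*$ minimize $\ln L(s)-48s/\delta$ on $[\delta/12,\delta/3]$. On this interval $\ln L$ varies by at most $\ln180<6$, so $s_*\ge\delta/3-\delta/8$. Consequently

$$L(s_*-D)\ge L(s_*)(1-48D/\delta)\qquad(0\le D\le\delta/8).$$

Let $\gamma$ be a cycle attaining $L(s_*)$. Choose $e$ uniformly on $\gamma$, and then a random path $\pi$ representing $J^e$. For an integer $D\in[r,\delta/8]$, put $\omega=\omega^{s_*-D}$. The voltage law, (3) and (9) give

$$1-\frac{48D}{\delta}\le\frac{|(P\omega)(\gamma)|}{|\gamma|}\le\mathbb E\,|\omega_e-\omega(\pi)|. \tag{11}$$

An *excursion* $\sigma$ is a maximal run of edges of $\pi$ with $d(e,f)>r$. By definition, $\mathbb E\sum_\sigma|\sigma|\le\tau(r)$. Each end of an excursion is at distance exactly $r$ from $\{e^-,e^+\}$, so the two ends can be joined in $N_r(e)$ by at most $c$ edges. Put $y_\sigma=|\sigma|+c$.

Replace each excursion that leaves $N_D(e)$ by such a short path. By (10), the sum of $\omega$ along the resulting walk is $\omega_e$. Thus $|\omega_e-\omega(\pi)|$ is at most the sum of $y_\sigma$ over the replaced excursions. Each of these has $|\sigma|\ge2(D+1-r)$, that is, $y_\sigma\ge2D+3$.

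For real $t\in[c,\delta/4]$, take $D=\lfloor(t-1)/2\rfloor$ in (11). This gives

$$1-\frac{24t}{\delta}\le\mathbb E\sum_\sigma y_\sigma\mathbf 1\{y_\sigma>t\}.$$

Multiply by $c/t^2$ and integrate over $[c,\delta/4]$. Since $y\int_c^yc\,t^{-2}dt=y-c$, the right side is at most $\tau(r)$. The left side is

$$1-\frac{4c}{\delta}-\frac{24c}{\delta}\ln\frac{\delta}{4c},$$

which implies (8). ∎

### From hyperbolic graphs to trees

**Proposition 3.** *If $\tau(r)\le1-\varepsilon$ with $\varepsilon>0$, then*

$$b\le16(2\delta+3)\,\kappa^2v(r)^3\varepsilon^{-4}. \tag{12}$$

*Moreover, every graph satisfies*

$$\lfloor b/2\rfloor\le3\delta+1+\delta\lceil\log_2v(b+\delta+2)\rceil. \tag{13}$$

*Proof.* We may assume $b\ge2$. Let $x,y$ be linked at level $k$ with $d(x,y)=b$, so $k\ge b/2$. Let $x=u_0,\dots,u_n=y$ be a linking path. Fix geodesics $[o,u_i]$, and let $p_i^j$ be their vertices of level $k-j$.

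The triangle $ou_iu_{i+1}$ puts $p_i^j$ within $\delta+1$ of $[o,u_{i+1}]$. Comparing levels gives $d(p_i^j,p_{i+1}^j)\le2\delta+2$. Join consecutive points by geodesics. The resulting walk $\gamma_j$ starts within $j$ of $x$, ends within $j$ of $y$, and stays within $\delta+1$ of level $k-j$.

For (12), write $v=v(r)$ and $J=J^{xy}=\sum_{e\in[x,y]}\pm J^e$. At most $bv$ edges are within $r$ of an edge of $[x,y]$, and the remaining edges carry total absolute current at most $(1-\varepsilon)b$. Every path from $x$ to $y$ has length at least $b$, so $\|J\|_1\ge b$. It follows that

$$\|J\|_1\le2bv,\qquad\mathcal E:=\sum_fR_fJ_f^2\ge R_{\min}\varepsilon^2b/v.$$

The potential drop along any edge is at most $R_{\max}$. Hence $\mathcal E\le bR_{\max}$, and the drop along $\gamma_j$ is at least $\mathcal E/2$ for $j\le\mathcal E/(4R_{\max})$. The walks with $j$ divisible by $2\delta+3$ are disjoint. Therefore

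$$2bvR_{\max}\ge\sum_fR_f|J_f|\ge\frac{\mathcal E^2}{8R_{\max}(2\delta+3)},$$

which gives (12).

For (13), we use the classical exponential divergence argument [14]. Every $p_i^0$ is linked to $x$, so $\gamma_0$ stays within $b+\delta+1$ of $x$. It therefore contains a path from $x$ to $y$ with at most $v(b+\delta+2)$ edges. Repeated bisection of this path puts every vertex of $[x,y]$ within $\delta\lceil\log_2v(b+\delta+2)\rceil$ of it.

On the other hand, a middle vertex of $[x,y]$ is within $\delta$ of $[o,x]\cup[o,y]$. Its level is thus at most $k-\lfloor b/2\rfloor+2\delta$, whereas $\gamma_0$ stays in the levels $\ge k-\delta-1$. ∎

These estimates also give a zero–one law for any fixed choice of resistances.

**Proposition 4.** *For a family of resistor networks of bounded degree and contrast, either $\sup_G\tau(r)\ge1$ for every $r$, or $\sup_G\tau(r)$ decays exponentially.*

*Proof.* Suppose $\sup_G\tau(r)<1$ for some $r$, which we may take to be positive. Propositions 2 and 3 bound $b$. Also $\|J^g\|_1\le K:=v(r)+1$ for every edge $g$.

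Use the notation of Proposition 1. Let $j$ be the Ohmic current of the potential $(\Phi-\Phi(u_H))\mathbf 1_H$. It equals $J$ inside $H$. On an entering edge it equals $J_f-t_f$, where $t_f=(\Phi(u_f)-\Phi(u_H))/R_f$, and elsewhere it vanishes. Since $\sum_fJ_f=0$,

$$Bj=By,\qquad y=\sum_f(J_f\pi_f-t_f\mathbf 1_f).$$

An Ohmic current is determined by its divergence, so $j=\sum_gy_gJ^g$. Hence

$$\|j\|_1\le K\sum_f\Big(b|J_f|+\kappa\sum_{g\in\pi_f}|J_g|\Big).$$

Let $M_k$ be the sum of $|J_f|$ over edges with both endpoints of level $\ge k$. Summing over $H$ and $k\ge n$ shows that $M_k$ satisfies (6) with $a=K(b+\kappa v(b))$. Since $M_0\le K$, (7) gives $\tau(k)\le K4^{1-k/(6a)}$. ∎

### Designs that screen

Mineyev [15] constructed flows with exponential convergence properties on hyperbolic graphs by a combinatorial averaging. Here we obtain exponential decay for actual electrical currents, using the biased conductances studied by Lyons [9].

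**Proposition 5.** *Every family with degree at most $\Delta$ and hyperbolicity at most $\delta$ has an exponentially screened design.*

*Proof.* Put $n=2\delta+1$ and $\lambda=12n^2\Delta(1+\xi)$. Choose a root, and set $\rho_f=\lambda^k$, where $k$ is the smaller level of the endpoints of $f$. Fix any memory state.

Let a random walker choose incident edges with probabilities proportional to $1/R_f$. Away from the root, it fails to descend one level with probability at most $1/(12n^2)$. Each incident edge has probability at least $q=1/(\lambda\Delta(1+\xi))$.

Start two walkers at $e^-$ and $e^+$. Move them in rounds, stopping when they coincide at the end of a round. Let $x,y$ be their positions, with $x$ at the higher or equal level, and put $d=d(x,y)$.

*Near round: $0<d<2n$.* The walker at $x$ takes $d$ steps. It ends at $y$ with probability at least $q^{2n}$. The new distance is always less than $4n$.

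*Far round: $d\ge2n$.* The walker at $x$, whose level is at least $n$, takes $n$ steps. With probability at least $1-1/(12n)$ they all descend. Its new position $x'$ then lies on a geodesic $[x,o]$, so it is within $\delta$ of $[x,y]$ or of $[y,o]$. In the first case, $d(x',y)\le d-n+2\delta$. In the second, comparing levels gives $d(x',y)\le n+2\delta$. Both bounds are at most $d-1$. Thus the new distance $d'$ satisfies

$$\mathbb E\exp\frac{d'-d}{n}\le\exp\Big(-\frac1n\Big)+\frac{\exp(1)}{12n}\le1-\frac1{4n}.$$

A *block* is a near round together with the far rounds that follow it. By the last inequality, a block has more than $k$ far rounds with conditional probability at most $\exp(4)(1-1/(4n))^k$.

We can therefore choose $\mu>0$, depending only on $n$ and $q$, such that the conditional mean of $\exp(\mu\cdot\text{steps in the block})$ is at most $1+q^{2n}/2$. Restricted to the event that the walkers do not meet, this mean is at most $1-q^{2n}/2$. Summing over blocks, the total number $T$ of steps obeys $\mathbb E\exp(\mu T)\le3q^{-2n}$.

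The mean of one step from $x$, viewed as an edge vector, is proportional to $R^{-1}B^T\mathbf 1_x$. It is an Ohmic current with the same divergence as $\mathbb EJ^{xx'}$, where $x'$ is the next position, so the two are equal. Let $\pi^\pm$ be the walks started at $e^\pm$, and let $x^\pm$ be their current ends. Then $\pi^--\pi^++J^{x^-x^+}$ is a martingale with bounded increments. Optional stopping at $T$ gives

$$J^e=\mathbb E(\pi^--\pi^+).$$

The first $r$ steps use only edges within $r$ of $e$. Hence $\tau(r)\le\max_e\mathbb E(T-r)_+\le C\exp(-\mu r)$. ∎

**Proposition 6.** *Every family with bounded degree and bounded $b$ has an exponentially screened design of bounded contrast.*

*Proof.* Fix a root. Vertices linked at level $k$ can be joined within the levels $k,\dots,k+2b$. Indeed, each portion of a linking path above level $k+b$ runs between vertices linked at level $k+b$, and can be replaced by a geodesic.

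Cut the graph into slabs of $2b+1$ consecutive levels, and call their connected components *pieces*. The bottom vertices of a piece are linked. A piece thus has diameter at most $5b$ in the graph, and at most $v(5b+1)$ edges.

The lower neighbours of a piece descend to mutually linked vertices at the bottom of the preceding slab. By the first paragraph, they lie in a single *parent* piece. Take a spanning tree of each piece and one edge from each non-root piece to its parent. This is a spanning tree whose fundamental cycles have at most $h=2v(5b+1)+2$ edges.

Set $\rho=1$ on the tree and $\rho=\lambda:=4(1+\xi)h\,v(h)$ elsewhere. In the fundamental cycle basis, $A^TRA=R_0+Q$, where $R_0\ge\lambda$ is the diagonal matrix of non-tree resistances. The matrix $Q$ has absolute row sums at most $(1+\xi)h\,v(h)$, and $Q_{fg}=0$ if $d(f,g)>h$.

Use the submultiplicative norm

$$\|M\|_\mu=\max_e\sum_f|M_{ef}|\exp(\mu d(e,f)) \tag{14}$$

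with $\mu=(\ln2)/h$. Then $\|R_0^{-1}Q\|_\mu\le1/2$, so the Neumann series gives $\|(A^TRA)^{-1}\|_\mu\le2/\lambda$. The norms of $R$, $A$ and $A^T$ are uniformly bounded, and hence so is $\|P\|_\mu$. ∎

The growth assumption in part (c) cannot be dropped, even when $b$ is bounded. Let $H_0$ be a unit resistor. Form $H_{n+1}$ from a path of three unit resistors by connecting twelve strings across the middle one, each string being two copies of $H_n$ in series. The terminals are the ends of the path.

The degree is at most $14$. The four path vertices and the twelve midpoints of each copy form the bags of a tree-decomposition, with diameter at most $6$, so $b\le18$. Each $H_n$ has resistance at most $3$, so the strings carry at least $2/3$ of the current. The total absolute current therefore grows by a factor of at least $4/3$ per generation, and $\tau(r)\to\infty$ for every fixed $r$.

## ..to light cones

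We now let the memories evolve. For bounded measurable sources, (1) is a Lipschitz equation projected on a cube, and it has a unique absolutely continuous solution.

**Proposition 7.** *Suppose $\|P\|_\mu\le K$ in every memory state. Then (4) holds with*

$$C=1,\qquad\Lambda=|\alpha|+(K+\xi K^2S_0)/\beta.$$

*Conversely, a light cone implies weak screening.*

*Proof.* Subtracting the Kirchhoff laws of the two solutions gives

$$R(I-I')=P\big[S-S'-(R-R')I'\big].$$

Put $u_f=|w_f-w'_f|$. Since $|U'_f|\le KS_0$, we have $|(R_f-R_f')I_f'|\le\xi KS_0u_f$. Stopping at $0$ or $1$ never increases $u_e$, and $\rho_e\le R_e$. So for almost every time,

$$\dot u_e\le|\alpha|u_e+\beta^{-1}\sum_f|P_{ef}|\big(\eta\mathbf 1_X(f)+\xi KS_0u_f\big).$$

The weighted maximum $Z=\max_eu_e\exp(\mu d(e,X))$ therefore obeys

$$Z(t)\le\eta+\int_0^t\Big[\frac{K\eta}{\beta}+\Big(|\alpha|+\frac{\xi K^2S_0}{\beta}\Big)Z\Big]dt'.$$

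Gronwall's inequality gives $Z(t)\le\eta\exp(\Lambda t)$.

For the converse, start from $w\equiv1/2$ and fix $t_0>0$ with $|\alpha|t_0\le1/4$. Without sources, every memory equals $\bar w(t)=\frac12\exp(\alpha t)$ up to time $t_0$. All resistances scale together, so $P$ keeps its value at $R=\rho$.

Apply constant sources $\eta\sigma$, where $\sigma_f=\operatorname{sign}P_{ef}$ for $d(e,f)>r$ and $\sigma_f=0$ otherwise. Then

$$\partial_\eta w_e(t_0)\big|_{\eta=0}=-\sum_{f:\,d(e,f)>r}|P_{ef}|\int_0^{t_0}\frac{\exp(\alpha(t_0-t))}{\beta(1+\xi\bar w(t))}\,dt.$$

The integral is positive and independent of the circuit. Hence (4) forces $\tau(r)\to0$ uniformly. ∎

The first half of this proof also covers disorder in $\alpha$, $\beta$ and $\xi$. One replaces $|\alpha|$, $1/\beta$ and $\xi$ by their largest values.

*Proof of the Theorem.* Exponential screening bounds the norm (14) for any smaller $\mu$. By Proposition 7 it implies a light cone, which implies weak screening. Weak screening bounds $\delta$ by Proposition 2. With bounded contrast it also bounds $b$, by (12). Propositions 5 and 6 give the converses. This proves (a) and (b), and shows that bounded $b$ implies bounded $\delta$.

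Now assume subexponential growth. Bounded $\delta$ implies bounded $b$ by (13). If $b$ and the contrast of $\rho$ are bounded, Proposition 1 applies uniformly in the memory state. The Cauchy–Schwarz inequality on each shell gives

$$\tau(r)\le\sum_{k\ge r}\sqrt{\kappa\,v(k+1)}\;2^{1-k/\ell},$$

which decays exponentially. Proposition 1 also gives (2). Conversely, a uniform bound (2) is summable under subexponential growth, so it implies weak screening for identical devices. ∎

The last step leaves a gap in the possible decay laws. If $v(r)=O(r^\nu)$, a uniform bound $|\Omega_{ef}|=O(d(e,f)^{-\nu-\varepsilon})$ is already summable, and so it implies exponential decay.

When $\delta$ is large, the failure of the light cone is not confined to linear response. A signal of fixed size crosses a distance proportional to $\delta$ in a fixed time.

**Proposition 8.** *Take any graph with $\delta\ge12$, any design, any $S_0>0$, and any $t>0$ with $|\alpha|t\le1/4$. There are an edge $e$ and constant sources $|S_f|\le S_0$, vanishing for $d(e,f)\le\delta/12$, such that the solution started at $w\equiv1/2$ satisfies*

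$$\max_{t'\le t}|w_e(t')-\bar w(t')|\ge\min\Big\{\frac13,\ \frac{S_0t}{360\,\beta(1+\xi)}\Big\}.$$

*Proof.* First apply the sources $\frac12S_0\omega$, with $\omega=\omega^{\delta/6}$. By (9), $|\omega(\Gamma)|\ge\delta/3$, while $|\Gamma|\le30\delta$. The voltage law holds at every instant, so some $e\in\Gamma$ has

$$\Big|\int_0^tU_e\,dt'\Big|\ge\frac{S_0t}{180}. \tag{15}$$

Adding a gradient to the sources does not change the dynamics, a symmetry pointed out in [1]. We use it to remove the sources near $e$.

Put $n=\lfloor\delta/12\rfloor$. By (10), $\omega=B^T\psi$ on $N_{2n}(e)$. Geodesics between vertices of $N_n(e)$ stay in $N_{2n}(e)$, so $\psi$ is 1-Lipschitz on $N_n(e)$. The formula

$$\tilde\psi(u)=\min_{u'\in N_n(e)}\big(\psi(u')+d(u,u')\big)$$

gives a 1-Lipschitz extension to the whole graph. The sources $S=\frac12S_0(\omega-B^T\tilde\psi)$ have the required bound and support, and they produce the same solution.

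Let $z=w_e-\bar w$ and $\eta=\max_{t'\le t}|z|$. If $\eta<1/3$, the device does not saturate, because $0.38<\bar w<0.65$. Then (1) gives

$$U_e=\beta(1+\xi\bar w+\xi z)(\alpha z-\dot z).$$

Integrating by parts,

$$\frac1\beta\Big|\int_0^tU_e\,dt'\Big|\le\frac{(1+\xi)\eta}{4}+(1+\xi)\eta+\frac{\xi\eta}{4}+\frac{\xi\eta^2}{2}\le2(1+\xi)\eta.$$

Comparison with (15) completes the proof. ∎

## Conclusions

We have extended the exponential bound (2) to all graphs, with an explicit decay length, and classified the families of bounded degree that admit a light cone. Planarity plays no role. A three-dimensional bar of fixed cross-section has a light cone for the full nonlinear dynamics. Growing square grids have none, whatever their resistances. With arbitrary resistances the criterion is hyperbolicity, and with bounded contrast it is quasi-isometry to a tree.

Two questions remain. We do not know whether the logarithm in (8) is necessary. For identical devices on graphs of exponential growth, bounded $b$ is necessary for screening but not sufficient. Proposition 4 reduces the decay of $\tau$ in that case to a test at a single radius, but we have no purely geometric criterion.
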